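\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{\sc Step}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[Unbounded symmetry of almost aspherical manifolds]{Unbounded discrete symmetry and self-covers of almost aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

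\begin{abstract}
We show that the magic number conjecture of Farb and Weinberger becomes false, in every dimension $n\ge5$, once asphericity is weakened by a single degree. The manifolds we construct cover themselves with every degree, although their fundamental groups are acylindrically hyperbolic. The aspherical case itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A classical theorem of Hurwitz bounds the order of the orientation-preserving isometry group of a closed oriented surface of genus $g\ge2$ by $84(g-1)$, whatever the metric. For a closed Riemannian manifold $M$, a finer measure of symmetry is the index of $\pi_1(M)$ in the isometry group of the universal cover $\wM$. This index is finite exactly when $\Isom(\wM)$ is discrete. Call $M$ {\it smoothly irreducible} if no finite cover of $M$ is a product of two manifolds of positive dimension. Farb and Weinberger obtained the following characterization.

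\begin{theorem}[{cf.~\cite[Theorem~1.3]{FW08}}]\label{thm-FW}
Let $M$ be a closed, aspherical, smoothly irreducible Riemannian manifold such that $\pi_1(M)$ has no nontrivial normal abelian subgroup. If $[\Isom(\wM):\pi_1(M)]$ is infinite, then $M$ is locally symmetric.
\end{theorem}

They expected that a Hurwitz-type bound lies behind this result. The expectation is known as the magic number conjecture.

\begin{conjecture}[{cf.~\cite[Conjecture~1.6]{FW08}}]\label{conj-FW}
In Theorem~\ref{thm-FW}, it is enough to assume that the index exceeds a constant depending only on $\pi_1(M)$.
\end{conjecture}

Van Limbeek \cite{vL17} proved the conjecture with a constant that depends on bounds for the Ricci curvature, the diameter and the injectivity radius. His bound on the index does not need asphericity. It applies to any closed manifold $M$ such that no nondiscrete Lie group containing $\pi_1(M)$ acts properly and effectively on $\wM$. One may therefore ask whether the geometric bounds can be removed in that generality, and how much asphericity Conjecture~\ref{conj-FW} requires. To measure this, we use the following notion.

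\begin{definition}
A closed connected $n$-manifold $M$ is {\it almost aspherical} if $\pi_i(M)=0$ for $2\le i\le n-3$.
\end{definition}

This is one degree short of asphericity. Indeed, suppose that $n\ge4$, that $\pi_1(M)$ has one end, and that $\pi_{n-2}(M)$ vanishes too. Poincar\'e duality gives $H_{n-1}(\wM)=H^1_c(\wM)=0$ and $H_n(\wM)=0$, so $\wM$ is contractible. Our first result says that this last degree cannot be spared.

\begin{theorem}\label{thm-main}
For every $n\ge5$ there is a closed, oriented, almost aspherical smooth $n$-manifold $M$ with the following properties.
\begin{enumerate}[{\rm(1)}]
\item $M$ is smoothly irreducible and has a map of degree one to the torus $T^n$.
\item $\pi_1(M)$ is acylindrically hyperbolic, has one end and a finite classifying space, and has no nontrivial amenable normal subgroup.
\item For every Riemannian metric on a finite cover of $M$, the isometry group of the lifted metric on $\wM$ is discrete.
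\item For every $m\ge1$ there is a Riemannian metric on $M$ for which the finite number $[\Isom(\wM):\pi_1(M)]$ is divisible by $m$.
\end{enumerate}
\end{theorem}

\begin{remark}
The manifold $M$ satisfies every hypothesis of Conjecture~\ref{conj-FW} except that $\pi_{n-2}(M)\ne0$. Thus we do {\it not} settle the conjecture as Farb and Weinberger stated it. What we disprove is its extension to almost aspherical manifolds, and hence also its extension to rationally essential ones. A smooth proper action preserves some Riemannian metric, so by (3) van Limbeek's theorem applies to $M$. By (4), its geometric hypotheses cannot be dropped, even if the constant is allowed to depend on the diffeomorphism type of $M$.
\end{remark}

The metrics in (4) come from self-covers. Our second result shows that $M$ has as many cyclic self-covers as a product with a circle.

\begin{theorem}\label{thm-cover}
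The manifold $M$ in Theorem~\ref{thm-main} can be chosen so that the following also hold.
\begin{enumerate}[{\rm(1)}]
\item For every $m\ge1$ there is a smooth regular covering $M\to M$ with deck group $\Z/m$. In particular, $\pi_1(M)$ is isomorphic to one of its normal subgroups of index $m$.
\item The abstract group $\Q/\Z$ acts freely on $M$ by diffeomorphisms, and the induced homomorphism $\Q/\Z\to\Out(\pi_1(M))$ is injective.
\item No finite cover of $M$ has a nontrivial smooth circle action.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier examples known to us are those of Mundet i Riera \cite{MiR}. He observed that certain aspherical mapping tori of Cappell, Weinberger and Yan \cite{CWY13} have no circle action but admit actions of arbitrarily large cyclic groups. The idea of using a monodromy which is equivalent to its own powers is already present there. Self-covers with unexpected behavior have also been constructed by van Limbeek \cite{vL18} and by Qin, Su and Wang \cite{QSW}, with the help of Baumslag--Solitar groups. In the examples we know from these works, the fundamental group has an infinite normal abelian subgroup, which Conjecture~\ref{conj-FW} excludes. Our monodromy slides one summand of a connected sum along a loop that is conjugate to all its positive powers. Slide diffeomorphisms are classical, and the loop is supplied by theorems of Sapir and Davis (see \S\ref{subsec-emb}).
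\end{remark}

Theorem~\ref{thm-cover} also limits the scope of finite index rigidity. Lazarovich \cite{Laz} proved that isomorphic subgroups of finite index in a non-elementary hyperbolic group have equal indices. Lazarovich, Rahamim and Sisto \cite{LRS} extended this to a large class of relatively hyperbolic groups. It fails for acylindrically hyperbolic groups with a finite classifying space; see Remark~\ref{rmk-small} for an example with four generators.

We close the introduction with a question. A positive answer would give a self-covering closed aspherical manifold whose fundamental group has no nontrivial normal abelian subgroup.

\begin{question}
Is there a closed aspherical manifold $F$, with no nontrivial normal abelian subgroup in $\pi_1(F)$, and a mapping class of $F$ which is conjugate to its square and has infinite order in $\Out(\pi_1(F))$?
\end{question}

\section{Preliminaries}

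\noindent
Manifolds are smooth and connected, homology has integer coefficients, and $S^1=\R/\Z$. We shall use Whitehead's theorem that a graph of aspherical complexes with $\pi_1$-injective attaching maps is aspherical (see e.g. \cite[Theorem~1B.11]{Hatcher}).

\subsection{A group-theoretic lemma}

A group is {\it acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space. This property passes to subgroups of finite index. We need two further facts about it.
\begin{enumerate}[(a)]
\item Let $G=G_1*_CG_2$ with $G_1\ne C\ne G_2$, and suppose that $C\cap gCg^{-1}$ is finite for some $g\in G$. Then $G$ is virtually cyclic or acylindrically hyperbolic (cf.~\cite[Corollary~2.2]{MO15}).
\item In an acylindrically hyperbolic group, every amenable normal subgroup is finite. Such a group is not a direct product of two infinite groups (cf.~\cite[\S7]{Osin16}).
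\end{enumerate}

\begin{lemma}\label{lemma-group}
Let $A$ and $B$ be nontrivial groups with finite classifying spaces. Let $a,s\in A$ satisfy $a\ne1$ and $sas^{-1}=a^2$. Put
\[
\pi=(A\times\langle t\rangle)*_C(B\times\langle u\rangle),
\]
where $t$ and $u$ have infinite order and $C$ is the infinite cyclic group generated by $at=u$.
\begin{enumerate}[{\rm(1)}]
\item $C\cap sCs^{-1}=1$.
\item $\pi$ has a finite classifying space and is torsion-free.
\item $\pi$ is acylindrically hyperbolic and has no nontrivial amenable normal subgroup. No subgroup of finite index in $\pi$ is a direct product of two nontrivial groups.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of the intersection has the form $a^it^i=a^{2j}t^j$. This is an equation in $A\times\langle t\rangle$, so $i=j$ and $a^i=1$. The group $A$ is torsion-free, hence $i=0$.

(2) The vertex groups and the edge group have finite classifying spaces. By Whitehead's theorem so does $\pi$, and therefore $\pi$ is torsion-free.

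(3) The group $\pi$ contains $\langle a,t\rangle\simeq\Z^2$, so it is not virtually cyclic. By (1) and (a) it is acylindrically hyperbolic. The remaining assertions follow from (b), because $\pi$ is torsion-free.
\end{proof}

\subsection{Two embedding theorems}\label{subsec-emb}

The first theorem is a version of Higman's embedding theorem, due to Sapir.

\begin{theorem}[{cf.~\cite[Theorem~1.1]{Sapir14}}]\label{thm-Sapir}
A finitely generated group having a recursive presentation with aspherical presentation complex embeds in a group having a finite presentation with aspherical presentation complex.
\end{theorem}

The second is the reflection group trick of Davis.

\begin{theorem}[{cf.~\cite{Davis83} and \cite[\S11.1]{Davis08}}]\label{thm-Davis}
Every compact aspherical smooth $k$-manifold with boundary embeds as a retract in a closed aspherical smooth $k$-manifold.
\end{theorem}

Together they provide the summand in which we shall slide.

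\begin{lemma}\label{lemma-P}
For every $k\ge4$ there are a closed oriented aspherical $k$-manifold $P$ and a nontrivial element of $\pi_1(P)$ which is conjugate to all its positive powers.
\end{lemma}

\begin{proof}
Consider the multiple HNN extension of the infinite cyclic group $\langle b\rangle$ given by
\[
G_0=\langle\, b,s_2,s_3,\dots\mid s_mbs_m^{-1}=b^m\ \ (m\ge2)\,\rangle.
\]
Its presentation complex $K_0$ is a graph of circles with $\pi_1$-injective attaching maps, so it is aspherical. Let $R\subset K_0$ be the wedge of the circles $s_m$. Killing $b$ retracts $G_0$ onto the free group $\pi_1(R)$. Hence $R$ is $\pi_1$-injective in $K_0$.

In the free group on $x$ and $y$, the elements $w_m=y^mxy^{-m}$ are a free basis of the subgroup they generate. Attach $K_0$ to $S^1\vee S^1$ by the map $R\to S^1\vee S^1$ sending $s_m$ to $w_m$. The result is the presentation complex of
\[
G_1=\langle\, b,x,y\mid w_mbw_m^{-1}=b^m\ \ (m\ge2)\,\rangle.
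\]
It is a homotopy pushout of aspherical complexes along $\pi_1$-injective maps. So it is aspherical, and $G_0$ embeds in $G_1$. This presentation is recursive. By Theorem~\ref{thm-Sapir}, $G_1$ embeds in $\pi_1(K)$ for some finite aspherical presentation complex $K$.

Attach to $D^k$ one orientable $1$-handle for each $1$-cell of $K$. As $k\ge4$, the boundary of this handlebody has the same fundamental group as the handlebody. The relators are represented in that boundary by disjoint embedded circles with trivial normal bundles. Attaching $2$-handles along them gives a compact oriented $k$-manifold $X$ homotopy equivalent to $K$.

Theorem~\ref{thm-Davis} embeds $X$ in a closed aspherical $k$-manifold $P$, injectively on fundamental groups. If $P$ is not orientable, then $X$ lifts to its orientation cover, and we replace $P$ by this cover. The image of $b$ in $\pi_1(P)$ is the required element.
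\end{proof}

\section{Proofs of theorems}

\noindent
Fix $n\ge5$ and put $k=n-1$. Let $P$ be as in Lemma~\ref{lemma-P}, and let $A=\pi_1(P)$. Give $P$ a Riemannian metric of injectivity radius greater than $1$. Let $\Fr(P)$ be its bundle of positively oriented orthonormal frames. Through the exponential map, each $\zeta\in\Fr(P)$ determines an orientation-preserving embedding $e_\zeta\colon D^k\to P$ of the closed unit disc. We also fix an orientation-reversing embedding $j\colon D^k\to T^k$.

Let $\xi\colon S^1\to\Fr(P)$ be a smooth loop. Remove the circle
\[
c_\xi=\{(e_{\xi(\theta)}(0),\theta):\theta\in S^1\}
\]
from $P\times S^1$, and remove the circle $\{j(0)\}\times S^1$ from $T^k\times S^1$. Glue the two complements by
\begin{equation}\label{eq-glue}
(e_{\xi(\theta)}(rv),\theta)\sim(j((1-r)v),\theta),\qquad 0<r<1,\quad v\in S^{k-1}.
\end{equation}
This gives a closed oriented $n$-manifold $M(\xi)$. The coordinate $\theta$ makes it a smooth fiber bundle $p\colon M(\xi)\to S^1$ with fiber $P\#T^k$.

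\begin{lemma}\label{lemma-slide}
There is a loop $\xi$ with the following properties.
\begin{enumerate}[{\rm(1)}]
\item The class $a\in A$ of its projection to $P$ is nontrivial and conjugate to $a^2$.
\item For every $m\ge1$ there is a smooth regular covering $f_m\colon M(\xi)\to M(\xi)$ with deck group $\Z/m$ such that $p\circ f_m=m\cdot p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\in A$ be the element given by Lemma~\ref{lemma-P}. The homomorphism $\pi_1(\Fr(P))\to A$ is surjective. Its kernel is a quotient of $\pi_1(\mathrm{SO}(k))=\Z/2$, hence is central. Choose a lift $\beta$ of $b$. For each $m\ge1$, some conjugate of $\beta$ equals $\varepsilon\beta^m$ with $\varepsilon$ in this kernel. Squaring shows that $\beta^2$ is conjugate to $\beta^{2m}$. Let $\xi$ be a smooth loop representing $\beta^2$. Then $a=b^2$, and (1) holds because $A$ is torsion-free.

Put $\xi_m(\theta)=\xi(m\theta)$. By the choice of $\xi$, there is a smooth free homotopy
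\[
\Xi\colon[0,1]\times S^1\longrightarrow\Fr(P)
\]
from $\xi$ to $\xi_m$. Performing the gluing \eqref{eq-glue} with $\Xi$ in place of $\xi$ gives a smooth fiber bundle over $[0,1]\times S^1$ with compact fiber. Its restrictions to the two boundary circles are $M(\xi)$ and $M(\xi_m)$. Lift the unit vector field in the $[0,1]$-direction to the total space and integrate it. This yields a diffeomorphism $M(\xi)\to M(\xi_m)$ over $S^1$.

On the other hand, \eqref{eq-glue} shows that $M(\xi_m)$ is the pullback of $M(\xi)$ under the covering $\theta\mapsto m\theta$ of $S^1$. The composite $M(\xi)\to M(\xi_m)\to M(\xi)$ is the desired map $f_m$.
\end{proof}

From now on, $\xi$ is the loop of Lemma~\ref{lemma-slide}, $M=M(\xi)$ and $\pi=\pi_1(M)$. We choose $s\in A$ with $sas^{-1}=a^2$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We determine the topology of $M$ in Steps~\ref{step-group} and~\ref{step-homology}. Steps~\ref{step-compact} and~\ref{step-trivial} prove (3), and Step~\ref{step-large} proves (4).

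\begin{step}\label{step-group}
The hypersurface $r=1/2$ in \eqref{eq-glue} is a copy of $S^{k-1}\times S^1$, which we call the neck. It cuts $M$ into two pieces. These are the complements of tubular neighborhoods of circles in $P\times S^1$ and in $T^k\times S^1$. The circles have codimension $k\ge4$, so their removal does not change the fundamental groups. The circle $c_\xi$ represents $at\in A\times\langle t\rangle=\pi_1(P\times S^1)$. By van Kampen's theorem,
\[
\pi=(A\times\langle t\rangle)*_C(\Z^k\times\langle u\rangle),\qquad C=\langle at\rangle=\langle u\rangle.
\]
Lemma~\ref{lemma-group} now gives all of (2) except the number of ends.

Define $q\colon M\to T^k\times S^1=T^n$ to be the identity on $(T^k\setminus\{j(0)\})\times S^1$, and let it send every other point $z$ to $(j(0),p(z))$. This map is continuous by \eqref{eq-glue}, and it has degree one.

Suppose that a finite cover $M'$ of $M$ is a product $M_1\times M_2$ of manifolds of positive dimension. By Lemma~\ref{lemma-group}(3), one factor, say $M_1$, is simply connected. Since $T^n$ is aspherical, the composite $M'\to M\to T^n$ factors up to homotopy through $M_2$. It then has degree zero, which is absurd. This proves (1).
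\end{step}

\begin{step}\label{step-homology}
The components of the preimage of the neck in $\wM$ are copies of $S^{k-1}\times\R$, indexed by $\pi/C$. For $e\in\pi/C$, let $\Sigma_e$ be a sphere $S^{k-1}\times\{\mathrm{pt}\}$ in the corresponding component, oriented by its projection to the neck. We claim that
\begin{equation}\label{eq-homology}
H_{n-2}(\wM)=\bigoplus_{e\in\pi/C}\Z\,[\Sigma_e],\qquad H_i(\wM)=0\quad(i\ne0,\,n-2).
\end{equation}

Let $V$ be a component of the preimage of one of the two pieces of $M$. It is obtained from the universal cover $U$ of $P\times S^1$ or of $T^k\times S^1$ by deleting the interiors of a locally finite family of disjoint tubes $D^k\times\R$. Since $U$ is contractible, excision gives
\[
\widetilde H_i(V)\simeq H_{i+1}(U,V)\simeq\bigoplus_{\text{tubes}}H_{i+1}(D^k\times\R,\,S^{k-1}\times\R).
\]
Thus the inclusion $\partial V\subset V$ induces an isomorphism on $H_i$ for every $i\ge1$.

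Write $\wM=V'\cup V''$, where $V'$ and $V''$ are the full preimages of the two pieces, and put $N=V'\cap V''$. For $i\ge1$, both $H_i(N)\to H_i(V')$ and $H_i(N)\to H_i(V'')$ are isomorphisms. By the Mayer--Vietoris sequence, $H_i(N)\to H_i(\wM)$ is an isomorphism for $i\ge2$. As $\wM$ is simply connected and $k-1=n-2$, this proves \eqref{eq-homology}.

The Hurewicz theorem shows that $M$ is almost aspherical. Moreover $H^1_c(\wM)\simeq H_{n-1}(\wM)=0$, so the infinite group $\pi$ has one end. This completes the proof of (2). Note also that $\gamma_*[\Sigma_e]=[\Sigma_{\gamma e}]$ for $\gamma\in\pi$.
\end{step}

\begin{step}\label{step-compact}
Let $\pi'\le\pi$ have finite index. Lift a Riemannian metric from $M'=\wM/\pi'$ to $\wM$, and let $I$ be the isometry group of the lifted metric. By the Myers--Steenrod theorem, $I$ is a Lie group acting smoothly and properly on $\wM$. We claim that its identity component $I^\circ$ is compact.

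Fix $z_0\in\wM$ and a compact set $D\subset\wM$ with $\pi'D=\wM$. The set $\Omega=\{g\in I:gz_0\in D\}$ is compact, and
\begin{equation}\label{eq-cocompact}
I=\pi'\,\Omega.
\end{equation}
Consider the cosets $e_1=C$ and $e_2=sC$. The compact set $\Omega\cdot(\Sigma_{e_1}\cup\Sigma_{e_2})$ lies in a finite subcomplex $L$ of a triangulation of $\wM$. By \eqref{eq-homology}, there is a finite set $E\subset\pi/C$ such that the image of $H_{n-2}(L)$ lies in the span of the classes $[\Sigma_e]$ with $e\in E$.

Let $g\in I^\circ$, and write $g=\gamma\omega$ with $\gamma\in\pi'$ and $\omega\in\Omega$. The map $g$ is isotopic to the identity, so it acts trivially on homology. Therefore
\[
[\Sigma_{\gamma^{-1}e_i}]=\gamma^{-1}_*g_*[\Sigma_{e_i}]=\omega_*[\Sigma_{e_i}]\qquad(i=1,2).
\]
The right-hand side comes from $H_{n-2}(L)$. Hence $(\gamma^{-1}e_1,\gamma^{-1}e_2)\in E\times E$. The stabilizer of $(e_1,e_2)$ in $\pi$ is $C\cap sCs^{-1}$, which is trivial by Lemma~\ref{lemma-group}(1). So there are at most $|E|^2$ possibilities for $\gamma$. The closed subgroup $I^\circ$ thus lies in finitely many translates of $\Omega$, and the claim follows.
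\end{step}

\begin{step}\label{step-trivial}
We next show that $I^\circ=1$. The argument is the usual factorization through an orbit space (compare \cite{BH82}). Suppose that $I^\circ\ne1$, and put $Y=\wM/I^\circ$. This is a locally compact separable metrizable space.

By the slice theorem, $Y$ is a countable union of manifolds, namely the components of its orbit type strata. Each of them has dimension at most $n-1$. Indeed, the fixed set of $I^\circ$ is a submanifold of positive codimension, because the action is effective and isometric. Every other orbit has positive dimension, because $I^\circ$ is connected. The strata are $\sigma$-compact, so the countable sum theorem for covering dimension gives $\dim Y\le n-1$.

The group $\pi'$ normalizes $I^\circ$ and so acts on $Y$. This action is proper, since $I^\circ$ is compact. It is free, since its stabilizers are finite and $\pi'$ is torsion-free. Thus $Y\to Z=Y/\pi'$ is a principal $\pi'$-bundle over a compact metrizable space of dimension at most $n-1$. Its pullback under the natural map $M'\to Z$ is $\wM\to M'$.

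Let $q'\colon M'\to T^n$ be the composite of the covering $M'\to M$ with $q$. It classifies the principal $\Z^n$-bundle associated with $\wM\to M'$ through $q'_*\colon\pi'\to\Z^n$. This bundle is pulled back from $Z$. Hence $q'$ factors through $Z$ up to homotopy. The \v Cech cohomology group $\check H^n(Z)$ vanishes, so $\deg q'=0$. But $\deg q'=[\pi:\pi']$, a contradiction.

Therefore $I$ is discrete, which is (3). The compact set $\Omega$ is then finite, and $[I:\pi']<\infty$ by \eqref{eq-cocompact}.
\end{step}

\begin{step}\label{step-large}
Choose any Riemannian metric $h$ on $M$, and consider the metric $f_m^*h$ on $M$. The deck group $\Z/m$ of $f_m$ acts on $(M,f_m^*h)$ by isometries. The lifts of its elements to $\wM$ form a group of isometries which contains $\pi$ with index $m$. So $m$ divides $[\Isom(\wM):\pi]$ for this metric.
\end{step}

This proves (4), and with it Theorem~\ref{thm-main}.
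\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cover}]
(1) This is Lemma~\ref{lemma-slide}(2).

(2) The homomorphism $p_*\colon\pi\to\Z$ is surjective, because the fibers of $p$ are connected. For $r\ge2$, put $F_r=f_r\circ\dots\circ f_2$. This covering has degree $r!$ and satisfies $p\circ F_r=r!\cdot p$. Hence $(F_r)_*\pi$ is contained in $p_*^{-1}(r!\,\Z)$. Both subgroups have index $r!$, so they coincide. It follows that $F_r$ is regular and that its deck group $\Delta_r$ is cyclic of order $r!$.

Since $F_{r+1}=f_{r+1}\circ F_r$, we have $\Delta_r\le\Delta_{r+1}$. The union of the groups $\Delta_r$ is isomorphic to $\Q/\Z$, and it acts freely on $M$.

Suppose that $\delta\in\Delta_r$ has trivial image in $\Out(\pi)$. Let $\Gamma_r$ be the group of all lifts to $\wM$ of elements of $\Delta_r$. Some lift $\tilde\delta\in\Gamma_r$ of $\delta$ centralizes $\pi$. Then $\tilde\delta^{\,r!}$ lies in the center of $\pi$, which is trivial by Theorem~\ref{thm-main}(2). But $\Gamma_r\simeq\pi_1(M/\Delta_r)\simeq\pi$ is torsion-free. Thus $\tilde\delta=1$ and $\delta=1$.

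(3) A nontrivial smooth circle action on a finite cover of $M$ preserves a Riemannian metric. It lifts to a nontrivial one-parameter group of isometries of $\wM$, contrary to Theorem~\ref{thm-main}(3).
\end{proof}

\begin{remark}\label{rmk-small}
A single self-embedding of a group can be obtained without \S\ref{subsec-emb}. In Lemma~\ref{lemma-group}, take $A=\langle a,s\mid sas^{-1}=a^2\rangle$ and $B=\langle c\rangle\simeq\Z$. This gives the acylindrically hyperbolic group
\[
\langle\, a,s,t,c\mid sas^{-1}=a^2,\ [t,a]=[t,s]=[c,at]=1\,\rangle,
\]
which has a finite classifying space of dimension three. The kernel of the homomorphism to $\Z/2$ which sends $t$ to $1$ and kills $a$, $s$ and $c$ is
\[
(A\times\langle t^2\rangle)*_{a^2t^2=u^2}(B\times\langle u^2\rangle).
\]
Conjugation by $s$ on $A$, the identity on $B$, and the assignments $t\mapsto t^2$ and $u\mapsto u^2$ respect the amalgamations. They therefore define an isomorphism of the whole group onto this subgroup of index two.
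\end{remark}

\end{document}
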